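\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohstar}{\mathcal{O}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}

\title{A Linear-Time Algorithm for the Chamberlin-Courant\\ Voting Rule on Single-Peaked Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute an optimal Chamberlin-Courant committee for a single-peaked profile with $n$ voters and $m$ candidates in deterministic $\Oh(nm)$ time, which is optimal.
The algorithm allows ties, arbitrary real misrepresentation values and any committee size, and it is not given the axis.
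In this generality the best known bound was $\Oh(nm^2)$.
With the axis given, Sornat, Vassilevska Williams and Xu (2022) achieved $\Oh(nm\log n+m^{1+o(1)})$.
We also find an axis in $\Oh(nm+m\log m)$ time, which is optimal for comparison-based algorithms, and in $\Oh(nm)$ time if the votes are ranked lists with ties.
Finally, for profiles that are single-peaked after deleting $d$ given candidates, we show that the known $2^d\cdot\mathrm{poly}(n,m)$ bound has the optimal base for every non-constant Thiele rule, assuming the Strong Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

We study how fast one can compute the Chamberlin-Courant voting rule (CC)~\cite{CC83}.
Each of $n$ voters reports how badly each of $m$ candidates would represent her.
The rule selects $k$ candidates so as to minimize the total misrepresentation, where every voter is represented by her favourite among those selected.

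The problem is NP-hard in general~\cite{PRZ08}.
It becomes tractable on \emph{single-peaked} (SP) profiles, in which the candidates lie on an axis and every voter's opinion gets weakly worse as one moves away from her top choice.
For this case, CC-SP, Betzler et al.~\cite{BSU13} gave an $\Oh(nm^2)$-time dynamic program.
Sornat, Vassilevska Williams and Xu~\cite{SVX22} reduced the time to $\Oh(nm\log n+m^{1+o(1)})$, provided that an axis is supplied or some vote has no ties.
Without this assumption their algorithm first has to find an axis, which takes $\Oh(nm^2)$ time by the method of Fitzsimmons and Lackner~\cite{FL20}.

The input has $nm$ entries, so two gaps remain: the extra factors when the axis is known, and a factor of $m$ when it is not.
We close both.

\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:main}, is a deterministic $\Oh(nm)$-time algorithm for CC-SP.
It holds for all $n$, $m$ and $k$ and assumes only that the profile is SP.
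A matching lower bound holds even when the axis is given (Observation~\ref{obs:lb}).

We first show in Theorem~\ref{thm:axis} that all axes of a profile with ties can be found in $\Oh(nm+m\log m)$ time, and in $\Oh(nm)$ time for ranked lists.
This answers a question from~\cite{SVX22}.
The bound for ranked lists is a short consequence of Booth's algorithm for intersecting PQ-trees~\cite{Booth75}.
For numerical votes the new point is that all $n$ votes can be sorted in $\Oh(nm+m\log m)$ total time.

The term $m\log m$ is necessary for finding an axis by comparisons, so with few voters a linear-time algorithm for CC-SP cannot afford to write an axis down.
We get around this in two steps.
In Lemma~\ref{lem:labels} we discard some dominated candidates and give the others labels whose sorted order is an axis.
In Lemma~\ref{lem:layer} we then run one round of the dynamic program in $\Oh(m)$ time without sorting the labels.
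This is possible because at most $n+1$ candidates serve as optimal predecessors in a round.

We end with profiles that become SP after a given set of $d$ candidates is deleted.
For these, CC can be solved in $\Oh(2^dnm)$ time (Corollary~\ref{cor:nsp}).
We also answer the other two questions in the conclusions of~\cite{SVX22}.
Under the Strong Exponential Time Hypothesis (SETH), the base $2$ is optimal for every non-constant Thiele rule (Theorem~\ref{thm:thiele}), and OWA-based rules are fixed-parameter tractable in $d$ (Observation~\ref{obs:owa}).

\subsection{Related Work}

\paragraph{The paper of Sornat, Vassilevska Williams and Xu~\cite{SVX22}.}
We follow their reduction of CC-SP to a shortest path with a prescribed number of edges and Monge weights, with slightly different weights.
Similar reductions appear for facility location on a line~\cite{HT91} and for CC on single-crossing profiles~\cite{CE21}.
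Their $\log n$ factor comes from sorting integers, and they remark that radix sort removes it when $m$ is polynomial in $n$.
So for such $m$, with the axis given, linear time already follows from their work, and Lemma~\ref{lem:few} below is a variant of their algorithm.

\paragraph{Paths in Monge graphs.}
The term $m^{1+o(1)}$ is the cost of Schieber's path algorithm~\cite{Schieber98}.
Chi and Lian~\cite{CL26} recently solved the path problem with $\Oh(m\log(k+1))$ weight queries.
Substituting this into~\cite{SVX22} gives $\Oh(nm\log n+m\log m\log(k+1))$ time for a given axis.
Their algorithm can also replace~\cite{AST94} in our Lemma~\ref{lem:few}, which then gives $\Oh(nm)$ for all $m$ when the axis is given explicitly.
All these algorithms need the vertices in sorted order.
Our proofs do not rely on~\cite{CL26}.

\paragraph{Recognizing SP profiles.}
The reduction to the consecutive ones problem is due to Bartholdi and Trick~\cite{BT86} and was extended to ties in~\cite{FL20}.
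It writes down a matrix with up to $nm^2$ entries, which we avoid.
In Lemma~\ref{lem:labels} we align several PQ-trees by projecting and intersecting them, as Haeupler et al.~\cite{HJL13} do for simultaneous planarity.

\section{Preliminaries}

As in~\cite{SVX22}, we work in the real-RAM model.
Logarithms are binary, and $\Ohstar$ hides factors polynomial in $nm$.

\paragraph{Chamberlin-Courant voting rule.}
A \emph{profile} $(V,C,r)$ consists of $n$ voters $V$, $m$ candidates $C$ and a misrepresentation function $r\colon V\times C\to\mathbb{R}_{\ge0}$, given as a matrix.
For nonempty $W\subseteq C$ let $r(v,W)=\min_{c\in W}r(v,c)$ and $r(W)=\sum_v r(v,W)$.
Given $1\le k\le m$, the task is to find a set $W$ of size $k$ minimizing $r(W)$.
Adding members never increases $r(W)$, so it suffices to find a best set of size at most $k$.

\paragraph{Single-peaked profiles.}
A linear order $\prec$ on $C$ is an \emph{axis for voter $v$} if
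\[
 r(v,b)\le\max\{r(v,a),r(v,c)\}\qquad\text{whenever }a\prec b\prec c .
\]
Equivalently, every set $\{c: r(v,c)\le x\}$ is an interval of $\prec$.
An \emph{axis} of the profile is an axis for all voters, and the profile is SP if it has one.
This is the notion used in~\cite{BSU13,SVX22}.
For every voter we fix a \emph{peak} $p_v$, an arbitrary minimizer of $r(v,\cdot)$.
An order is an axis for $v$ exactly when $r(v,\cdot)$ is non-increasing up to $p_v$ and non-decreasing from $p_v$ on.

\paragraph{PQ-trees.}
A PQ-tree~\cite{BL76} is a rooted ordered tree whose inner nodes have at least two children and are marked P or Q.
The children of a P-node may be permuted arbitrarily, and those of a Q-node may be reversed.
The leaf orders obtainable in this way form the set $\Fr(T)$ of \emph{frontiers} of $T$.
We use two operations, each taking time linear in the number of leaves (see~\cite[Section~2.1]{HJL13}).
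\emph{Projection} onto a subset of the leaves gives a PQ-tree whose frontiers are the restrictions of the frontiers of $T$.
\emph{Intersection}~\cite{Booth75} takes two PQ-trees with the same leaves and returns a PQ-tree whose frontiers are their common frontiers, or reports that there are none.

\paragraph{Monge matrices.}
A matrix $M$ with ordered rows and columns is \emph{Monge} if
\[
 M(a,b)+M(a',b')\le M(a,b')+M(a',b)\qquad\text{for all }a<a'\text{ and }b<b'.
\]
We use three published algorithms.
\begin{itemize}
\item SMAWK~\cite{SMAWK87} finds the first minimizing row of every column of an $s\times t$ Monge matrix with $\Oh(s+t)$ operations and entry evaluations.
\item Consider the complete acyclic digraph on $N$ ordered vertices, with edge weights that satisfy the Monge inequality whenever $a<a'<b<b'$.
A minimum-weight path from the first to the last vertex with exactly $t$ edges can be found with $\Oh(N\sqrt{t\log N}+N\log N)$ operations and weight queries~\cite{AST94}.
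\item An element of given rank in an unsorted list can be selected in linear time~\cite{BFPRT73}.
\end{itemize}

\section{Single-Peaked Preferences and Their Axes}

We process the voters one by one and maintain a PQ-tree of all axes for the voters seen so far.
The next lemma shows that a new vote is expensive to sort only if it rules out most of these axes.

\begin{lemma}\label{lem:sort}
Let $T$ be a PQ-tree with leaf set $C$, let $v$ be a voter, and let $\calA$ be the set of frontiers of $T$ that are axes for $v$.
There is an algorithm that either sorts $C$ by $r(v,\cdot)$ or correctly reports that $\calA=\emptyset$.
It always takes $\Oh(m\log m)$ time, and if $\calA\ne\emptyset$ it takes $\Oh\bigl(m+\log|\Fr(T)|-\log|\calA|\bigr)$ time.
\end{lemma}
\begin{proof}
Call the path from the root to $p_v$ the \emph{spine}, and call the other nodes \emph{free}.
The \emph{key} of a node is the pair consisting of the smallest and the largest value of $r(v,\cdot)$ on the leaves below it.
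Keys are compared lexicographically, and all keys can be computed in $\Oh(m)$ time.

Suppose that $\tau\in\calA$.
The leaves below a free node form an interval of $\tau$ on one side of $p_v$.
If $z,z'$ are free siblings on the same side and $z$ is closer to $p_v$, then every value below $z$ is at most every value below $z'$.
Hence:
\begin{quote}
$(*)$ the key of $z$ is at most the key of $z'$, with equality only if all values below $z$ and $z'$ coincide.
\end{quote}

{\bf Algorithm.}
At every inner node we put the spine child first, if there is one, followed by the free children in non-decreasing order of keys.
At a Q-node, by $(*)$, the keys of the free children weakly decrease and then weakly increase, so a single merge sorts them.
At a P-node we use multiset sorting~\cite{MS76}: split the keys into those below, equal to and above the median, and recurse on the first and last part.
Let $\lambda$ be the resulting list of leaves.

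Let $a,a'$ lie on the same side of $p_v$ in $\tau$, with $r(v,a)<r(v,a')$.
We claim that $a$ precedes $a'$ in $\lambda$.
Note that $a$ lies between $p_v$ and $a'$ in $\tau$.
Let $z$ and $z'$ be the children of the lowest common ancestor of $a,a'$ that contain $a$ and $a'$, respectively.
The node $z'$ is free, since otherwise its interval would contain $p_v$ and $a'$, and hence $a$.
So either $z$ is the spine child, or by $(*)$ it has a strictly smaller key than $z'$.
This proves the claim.

Since $p_v$ comes first in $\lambda$, the values along $\lambda$ form a union of two non-decreasing subsequences.
Thus they contain no strictly decreasing subsequence of length three.
The entries that are at least as large as all earlier ones form a non-decreasing list.
So do the remaining entries, because an inversion among them would extend to a decreasing triple.
We merge the two lists.
If $\calA=\emptyset$, the same steps take $\Oh(m\log m)$ time, and we report emptiness if their output is not sorted.

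{\bf Running time.}
Only the P-nodes cost more than $\Oh(m)$ in total.
Let a P-node $z$ have $d_z$ free children, whose distinct keys have multiplicities $d_{z,1},d_{z,2},\dots$.
Every split at least halves the list, so a key of multiplicity $d_{z,i}$ takes part in at most $1+\log(d_z/d_{z,i})$ splits.
Using $d!\ge(d/e)^d$ and $d!\le d^d$, the cost at $z$ is
\[
 \Oh\Bigl(d_z+\sum_i d_{z,i}\log\frac{d_z}{d_{z,i}}\Bigr)=\Oh\Bigl(d_z+\log\frac{d_z!}{\prod_i d_{z,i}!}\Bigr).
\]
By $(*)$, the order of the children of $z$ in a member of $\calA$ is determined by the side of each free child and the order within each class of equal keys.
If $T$ has $N_Q$ Q-nodes, this gives
\[
 |\calA|\le 2^{N_Q}\prod_z\Bigl(2^{d_z}\prod_i d_{z,i}!\Bigr),\qquad\text{while}\qquad |\Fr(T)|\ge 2^{N_Q}\prod_z d_z! .
\]
Dividing these bounds and using $\sum_z d_z\le 2m$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:axis}
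In $\Oh(nm+m\log m)$ time we can decide whether a profile is SP and, if so, compute a PQ-tree whose frontiers are exactly its axes.
If the votes are given as ranked lists with ties, then $\Oh(nm)$ time suffices.
\end{theorem}
\begin{proof}
Let $T_0$ be a single P-node with leaves $C$.
For the $i$-th voter $v$, we sort her vote using Lemma~\ref{lem:sort} with $T_{i-1}$, unless it is given sorted.
The sets $\{c:r(v,c)\le x\}$ are nested.
A tree with one P-node for each such set of size at least two has exactly the axes for $v$ as its frontiers, and it can be built from the sorted vote in $\Oh(m)$ time.
We intersect it with $T_{i-1}$ to get $T_i$, and stop if no frontier remains.
The terms $\log|\Fr(T_{i-1})|-\log|\Fr(T_i)|$ sum to at most $\log m!$, and an unsuccessful last round costs $\Oh(m\log m)$.
\end{proof}

If a voter has $m$ distinct values, then any axis yields their sorted order after one merge.
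So finding an axis takes $\Omega(m\log m)$ comparisons, even when all voters are identical.
This exceeds our budget when $n=o(\log m)$, and we use the following substitute.
We say that $p$ \emph{dominates} $c$ if $r(v,p)\le r(v,c)$ for all $v$.

\begin{lemma}\label{lem:labels}
Given an SP profile, in $\Oh(nm)$ time we can compute a set $C'\subseteq C$ containing all peaks, together with distinct labels for its members that can be compared in constant time, such that
\begin{enumerate}
\item every candidate outside $C'$ is dominated by a peak, and
\item the order of the labels is an axis of the profile restricted to $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Ordering the peaks.}
Let $P=\{p_v:v\in V\}$.
Split $C\setminus P$ into at most $1+m/n$ groups of size at most $n$, using one empty group if $C=P$.
For every group $G$, apply Theorem~\ref{thm:axis} to $P\cup G$ and project the tree onto $P$.
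As $|P\cup G|\le\min\{m,2n\}$, this takes $\Oh(n\min\{m,n\})$ time per group and $\Oh(nm)$ in total.
Intersect all the projections.
The result is nonempty, since it contains the restriction of any axis of the whole profile.
Let $q_1,\dots,q_s$ be one of its frontiers, and write $p_v=q_{i(v)}$.
By construction, every single $c\notin P$ can be inserted into this sequence so as to give an axis on $P\cup\{c\}$.

{\bf Placing the other candidates.}
Fix $c\notin P$.
Let $\alpha$ be the largest $i$ such that some voter $v$ has $i<i(v)$ and $r(v,q_i)>r(v,c)$, or $0$ if there is none.
Let $\beta$ be the smallest $i$ such that some voter $v$ has $i>i(v)$ and $r(v,q_i)>r(v,c)$, or $s+1$ if there is none.
For each $v$, the indices that qualify for $\alpha$ form a prefix of $1,\dots,s$.
So we can compute $\alpha$ in $\Oh(n)$ time by scanning the voters with one pointer that only advances, and likewise $\beta$.

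In a valid insertion $c$ comes after $q_\alpha$ and before $q_\beta$, so $\alpha<\beta$.
If $\beta\ge\alpha+2$, then $q_{\alpha+1}$ dominates $c$ by the choice of $\alpha$ and $\beta$, and we discard $c$.
Otherwise $\beta=\alpha+1$, and we put $c$ into \emph{gap} $\alpha$.
Here $1\le\alpha<s$, because always $\beta\ge2$ and $\alpha\le s-1$.
Call $v$ a \emph{left} voter for this gap if $i(v)\le\alpha$, and a \emph{right} voter otherwise.
Since $c$ can be inserted between $q_\alpha$ and $q_{\alpha+1}$,
\begin{equation}\label{eq:gap}
\begin{aligned}
 r(v,q_\alpha)\le r(v,c)\le r(v,q_{\alpha+1})&\quad\text{for left voters},\\
 r(v,q_\alpha)\ge r(v,c)\ge r(v,q_{\alpha+1})&\quad\text{for right voters}.
\end{aligned}
\end{equation}

{\bf Ordering a gap.}
Fix an axis $\prec$ of the whole profile, oriented so that $q_\alpha\prec q_{\alpha+1}$.
It need not extend $q_1,\dots,q_s$.
By~\eqref{eq:gap}, the right voter who witnesses $\alpha$ ranks $q_\alpha$ strictly below both $c$ and $q_{\alpha+1}$.
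Similarly, the left voter who witnesses $\beta$ ranks $q_{\alpha+1}$ strictly below both $c$ and $q_\alpha$.
Neither $q_\alpha$ nor $q_{\alpha+1}$ can therefore be the middle one of these three candidates, so $q_\alpha\prec c\prec q_{\alpha+1}$.

Now let $c\prec c'$ both be in gap $\alpha$.
Using~\eqref{eq:gap}, we get
\begin{align*}
 r(v,c)&\le\max\{r(v,q_\alpha),r(v,c')\}=r(v,c')&&\text{for left voters},\\
 r(v,c')&\le\max\{r(v,c),r(v,q_{\alpha+1})\}=r(v,c)&&\text{for right voters}.
\end{align*}
Define $\kappa(c)=\sum_{v\text{ left}}r(v,c)-\sum_{v\text{ right}}r(v,c)$.
Then $\kappa(c)\le\kappa(c')$, with equality only if all voters are indifferent between $c$ and $c'$.
So when the gap is listed by $\kappa$, the values of left voters weakly increase and those of right voters weakly decrease.

Label $q_i$ by $(2i,0)$ and a candidate $c$ in gap $\alpha$ by $(2\alpha+1,\kappa(c))$.
Compare labels lexicographically and break ties by name.
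By the above and~\eqref{eq:gap}, every $r(v,\cdot)$ is non-increasing up to $p_v$ and non-decreasing afterwards.
\end{proof}

\section{Single-Peaked Preferences and the Chamberlin-Courant Rule}

Replacing a committee member by a candidate that dominates it does no harm.
So if there are at most $k$ distinct peaks, we elect them all.
Otherwise we apply Lemma~\ref{lem:labels} and restrict attention to $C'$, which we again call $C$, of size $m$.
We now have $k<\min\{n,m\}$, so $n\ge2$, and an axis $<$ on which two candidates can be compared in constant time.
The candidates are \emph{not} sorted.
We subtract a constant from each vote so that $r(v,p_v)=0$.
We also add two artificial candidates $\bot$ and $\top$, before and after all of $C$, to which every voter assigns the largest value in the profile.

Let $\ell_v(a)=r(v,a)$ if $a<p_v$, and $\ell_v(a)=0$ otherwise.
Let $\rho_v(b)=r(v,b)$ if $b>p_v$, and $\rho_v(b)=0$ otherwise.
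Then $\ell_v$ is non-increasing and $\rho_v$ is non-decreasing.
For all pairs $a,b$, including those with $a\ge b$, define
\[
 w(a,b)=\sum_{v\in V}\min\{\ell_v(a),\rho_v(b)\},\qquad L(a,b)=\{v\in V:\ell_v(a)\le\rho_v(b)\}.
\]
The set $L(a,b)$ can only grow when $a$ or $b$ increases.
For $S\subseteq V$ write $\ell_S=\sum_{v\in S}\ell_v$ and $\rho_S=\sum_{v\in S}\rho_v$.
Then
\begin{equation}\label{eq:split}
 w(a,b)\le\ell_S(a)+\rho_{V\setminus S}(b),\qquad\text{with equality for }S=L(a,b).
\end{equation}

\begin{lemma}\label{lem:path}
The matrix $w$ is Monge.
Moreover, let $a_0=\bot$, $a_{k+1}=\top$, $a_1,\dots,a_k\in C$ and $W=\{a_1,\dots,a_k\}$.
Then $\sum_{t=0}^k w(a_t,a_{t+1})\ge r(W)$, with equality if $a_1\le\dots\le a_k$.
\end{lemma}
\begin{proof}
If $x\ge x'$, then $\min\{x,y\}-\min\{x',y\}$ is non-decreasing in $y$.
For $a<a'$, take $x=\ell_v(a)$, $x'=\ell_v(a')$ and $y=\rho_v(b)$, and sum over $v$.
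This gives the Monge inequality.

A step $(a_t,a_{t+1})$ costs voter $v$ exactly $\min\{r(v,a_t),r(v,a_{t+1})\}$ if $a_t<p_v<a_{t+1}$, and nothing otherwise.
If $p_v\in W$, then $r(v,W)=0$, and a sorted sequence has no such step.
If $p_v\notin W$, then there is such a step, and it costs at least $r(v,W)$.
A sorted sequence has only one, and it contains the members of $W$ nearest to $p_v$, so it costs exactly $r(v,W)$.
\end{proof}

It therefore suffices to find a sequence of minimum weight, either among all sequences or among the strictly increasing ones.
Let $\theta_v(a)$ be the first $b$ with $v\in L(a,b)$, and let $\theta'_v(b)$ be the first $a$ with $v\in L(a,b)$.
Both are $\infty$ if no such candidate exists.
If the voters are ordered by $\theta_v(a)$, then every set $L(a,\cdot)$ is a prefix of this order.
The same holds for $\theta'_v(b)$ and the sets $L(\cdot,b)$.

\begin{lemma}\label{lem:few}
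If $m<n^{10}$, then a minimum-weight sequence can be found in $\Oh(nm)$ time.
\end{lemma}
\begin{proof}
We sort the candidates in $\Oh(m\log n)$ time.
The functions $\theta_v$ and $\theta'_v$ are non-increasing, so a two-pointer scan computes them in $\Oh(m)$ time per voter.
One bucket sort of all pairs $(a,v)$ by $\theta_v(a)$ orders the voters for every $a$ simultaneously, in $\Oh(nm)$ time.
Along the order for $a$ we store the prefix sums of $\ell_v(a)$.
Likewise, along the order by $\theta'_v(b)$ we store the suffix sums of $\rho_v(b)$.
By~\eqref{eq:split}, two binary searches now give $w(a,b)$ in $\Oh(\log n)$ time.
The algorithm of~\cite{AST94} finds a best increasing sequence in time $\Oh\bigl((m\sqrt{k\log m}+m\log m)\log n\bigr)$.
This is $\Oh(nm)$ because $k<n$ and $\log m=\Oh(\log n)$.
\end{proof}

From now on let $m\ge n^{10}$.
We view $w$ as a matrix whose rows and columns are both indexed by $C$.
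For an interval $X$ of the axis, $X^-$ and $X^+$ denote its first and last element.

We partition $C$ into $n^5$ intervals whose sizes differ by at most one, called \emph{blocks}.
Recursive selection does this in $\Oh(m\log n)$ time.
We know the order of the blocks and their ends, but not the order inside a block.
We group the blocks into $n^3$ \emph{superblocks} of $n^2$ consecutive blocks each.

Suppose that a predicate on $C$ is false up to some point and true from there on.
We can find its last false and first true candidate by evaluating it on all block ends and on the whole of one block.
We call this a \emph{search}.
It uses $\Oh(n^5+m/n^5)=\Oh(m/n^5)$ evaluations.

\begin{lemma}\label{lem:open}
After $\Oh(nm)$ preprocessing time, any row or column of $w$ can be \emph{opened} in $\Oh(m/n^3)$ time, after which each of its entries is available in constant time.
\end{lemma}
\begin{proof}
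For every block $X$ and voter $v$ we find $\theta_v(X^-)$ by a search.
These $n^6$ searches take $\Oh(nm)$ time.
For every $X$ we order the voters by $\theta_v(X^-)$, and for every $a\in X$ we store the prefix sums of $\ell_v(a)$ in this order.
This also takes $\Oh(nm)$ time.

To open column $b$, compute $L(X^-,b)\subseteq L(X^+,b)$ for every block $X$.
If both sets equal $S$, then $L(a,b)=S$ for all $a\in X$, and $S$ is a prefix of the order for $X$.
We store $|S|$ and $\rho_{V\setminus S}(b)$, and then~\eqref{eq:split} gives $w(a,b)$ in constant time.
The sets $L(\cdot,b)$ form a chain of subsets of $V$, so the two sets differ for at most $n$ blocks.
For those blocks we compute all entries directly, in $\Oh(n)$ time each.
The total is $\Oh(n^6+n^2\cdot m/n^5)=\Oh(m/n^3)$.
Rows are handled symmetrically, using $\theta'_v(X^-)$ and suffix sums of $\rho_v$.
\end{proof}

We need one more preprocessing step.
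For each end $x$ of a superblock and each voter $v$, we find $\theta_v(x)$ and its predecessor by a search, and cut the axis between them (if both exist).
This divides the columns into $\Oh(n^4)$ intervals, called \emph{strips}, such that
\begin{equation}\label{eq:strip}
 L(x,\cdot)\text{ is constant on every strip, for every end $x$ of a superblock.}
\end{equation}
Let $Z$ be the set of ends of strips.
We sort $Z$ and open all its columns, in $\Oh(n^4\cdot m/n^3)=\Oh(nm)$ time.

\begin{lemma}\label{lem:layer}
After this preprocessing, given any $F\colon C\to\mathbb{R}$, we can compute $\min_{a\in C}\,(F(a)+w(a,b))$ and a minimizer for all $b\in C$ in $\Oh(m)$ total time.
\end{lemma}
\begin{proof}
The matrix $M(a,b)=F(a)+w(a,b)$ is Monge.
Let $\pi(b)$ be the first minimizing row of column $b$, and call the values of $\pi$ \emph{winners}.
For $a<a'$ the difference $M(a,b)-M(a',b)$ is non-decreasing in $b$, so $\pi$ is non-decreasing.

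\begin{claim}\label{cl:winners}
There are at most $n+1$ winners.
\end{claim}
\begin{proof}
The sets $L(\pi(b),b)$ form a chain, so there are at most $n+1$ of them.
It remains to show that $S=L(\pi(b),b)$ determines $\pi(b)$.
If $F(a)+\ell_S(a)\le F(\pi(b))+\ell_S(\pi(b))$, then by~\eqref{eq:split}
\[
 M(a,b)\le F(a)+\ell_S(a)+\rho_{V\setminus S}(b)\le M(\pi(b),b).
\]
This forces equality throughout and $a\ge\pi(b)$.
Hence $\pi(b)$ is the first minimizer of $F+\ell_S$.
\end{proof}

{\bf Step 1: the winners on $Z$.}
For a block $X$ and $z\in Z$ let $\widehat M(X,z)=\min_{a\in X}M(a,z)$.
This matrix is Monge.
Indeed, for $X<X'$ and $z<z'$, let $a$ attain $\widehat M(X,z')$ and let $a'$ attain $\widehat M(X',z)$.
Then
\[
 \widehat M(X,z)+\widehat M(X',z')\le M(a,z)+M(a',z')\le M(a,z')+M(a',z)=\widehat M(X,z')+\widehat M(X',z).
\]
The columns in $Z$ are open, so an entry of $\widehat M$ costs $\Oh(m/n^5)$.
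SMAWK evaluates $\Oh(n^5)$ entries and finds the block containing $\pi(z)$ for every $z\in Z$.
Scanning that block gives $\pi(z)$.
This step takes $\Oh(m)$ time.

{\bf Step 2: a small set $R$ containing all winners.}
Start with $R=\pi(Z)$.
Call a strip $J$ \emph{unsettled} if $\pi(J^-)\ne\pi(J^+)$.
On any other strip $\pi$ is constant, and its value is already in $R$.
By Claim~\ref{cl:winners}, at most $n$ strips are unsettled.

A pair $(X,J)$ of a superblock and an unsettled strip is \emph{active} if $X^-\le\pi(J^+)$ and $X^+\ge\pi(J^-)$.
If $J$ is unsettled, $b\in J$ and $\pi(b)\in X$, then $(X,J)$ is active.
For active pairs $(X,J)$ and $(X',J')$,
\begin{equation}\label{eq:chain}
 X<X'\quad\Longrightarrow\quad J\le J',
\end{equation}
since $J'<J$ would give $X^+\ge\pi(J^-)\ge\pi(J'^+)\ge X'^-$.
So there are at most $n^3+n$ active pairs.
We list them in $\Oh(n^4)$ time and treat each as follows.
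\begin{itemize}
\item Suppose that $L(X^-,J^-)=L(X^+,J^-)$, and call this set $S$.
By~\eqref{eq:strip} and monotonicity, $L$ equals $S$ on all of $X\times J$.
There we have $M(a,b)=F(a)+\ell_S(a)+\rho_{V\setminus S}(b)$, so the first minimizer of $M(\cdot,b)$ within $X$ is the same for all $b\in J$.
We find it in the open column $J^-$ in $\Oh(m/n^3)$ time and add it to $R$.
\item Otherwise we add all of $X$ to $R$.
\end{itemize}
Now $R$ contains all winners, and we have spent $\Oh(m)$ time.
Let $X_1<\dots<X_h$ be the superblocks added in the second case, and let $J_i$ be a strip that caused $X_i$ to be added.
By~\eqref{eq:chain} we have $J_1\le\dots\le J_h$, and hence
\[
 L(X_1^-,J_1^-)\subsetneq L(X_1^+,J_1^-)\subseteq L(X_2^-,J_2^-)\subsetneq L(X_2^+,J_2^-)\subseteq\cdots .
\]
Thus $h\le n$, and $|R|=\Oh(n\cdot m/n^3+n^3)=\Oh(m/n^2)$.

{\bf Step 3: all of $\pi$.}
A single value $\pi(b)$ can now be computed by scanning $R$, in $\Oh(n|R|)=\Oh(m/n)$ time.
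We use a recursion in the style of Eisner and Severance~\cite{ES76}.
A call receives columns $b_1\le b_2$ together with $a_1=\pi(b_1)$ and $a_2=\pi(b_2)$.
The first call receives the two ends of $C$.

If $a_1=a_2$, then $\pi$ is constant on $[b_1,b_2]$ and the call is \emph{trivial}.
Otherwise the predicate $M(a_1,b)>M(a_2,b)$ is monotone in $b$, false at $b_1$ and true at $b_2$.
A search finds its last false column $c$ and its first true column $c'$ in $\Oh(n\cdot m/n^5)$ time.
We compute $\pi(c)$ and $\pi(c')$, and recurse on $[b_1,c]$ and $[c',b_2]$.

By the choice of $c$ and $c'$, we have $\pi(c)\ne a_2$ and $\pi(c')\ne a_1$.
So if $\pi$ changes its value $j\ge1$ times on $[b_1,b_2]$, then it changes fewer than $j$ times on each part, and at most $j$ times on both together.
By induction there are at most $2j-1$ non-trivial calls.
By Claim~\ref{cl:winners} we have $j\le n$, so this step takes $\Oh(m)$ time.
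It yields an ordered partition of $C$ into $\Oh(n)$ intervals and the constant value of $\pi$ on each.

{\bf Step 4: the minima.}
We open the rows of all winners in $\Oh(m/n^2)$ time.
In $\Oh(n^6)$ time we determine which intervals each block meets.
All but $\Oh(n)$ blocks lie inside one interval, and for their columns $\pi(b)$ is immediate.
The other blocks contain $\Oh(m/n^4)$ columns, each of which we locate in $\Oh(n)$ time.
Finally, every $M(\pi(b),b)$ takes constant time.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Chamberlin-Courant on single-peaked profiles can be solved deterministically in $\Oh(nm)$ time.
This holds for every committee size, with arbitrary ties, and without being given an axis.
\end{theorem}
\begin{proof}
The reductions at the start of this section take $\Oh(nm)$ time.
If fewer than $n^{10}$ candidates remain, we use Lemma~\ref{lem:few}.
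Otherwise we compute $F_1(b)=w(\bot,b)$ directly, and we compute
\[
 F_{t+1}(b)=\min_{a\in C}\,\bigl(F_t(a)+w(a,b)\bigr)\qquad(t=1,\dots,k-1)
\]
by Lemma~\ref{lem:layer}.
As $k<n$, this takes $\Oh(nm)$ time including the preprocessing.
We minimize $F_k(a)+w(a,\top)$ directly and follow the stored minimizers back to obtain a minimum-weight sequence.
In both cases, by Lemma~\ref{lem:path}, the members of the sequence form an optimal set of size at most $k$.
\end{proof}

\begin{observation}\label{obs:lb}
For every $k$, computing the optimal value of CC-SP requires reading $\Omega(nm)$ entries of $r$, even for bounded-error randomized algorithms that are given an axis.
\end{observation}
\begin{proof}
If all entries are $1$, the optimum is $n$.
If a single entry is changed to $0$, it is $n-1$.
All these profiles are SP on every axis, and telling the two cases apart is unstructured search among $nm$ positions.
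\end{proof}

\section{Nearly Single-Peaked Preferences}

A \emph{candidate-deletion set} is a set $D\subseteq C$ such that the profile restricted to $C\setminus D$ is SP.
Let $d=|D|$.
Combining Theorem~\ref{thm:main} with the guessing argument of~\cite{MSV17,SVX22} gives the following.

\begin{corollary}\label{cor:nsp}
Given a candidate-deletion set of size $d$, Chamberlin-Courant can be solved in $\Oh(2^dnm)$ time.
\end{corollary}
\begin{proof}
Try every feasible choice $W_D\subseteq D$ of the members from $D$.
With $r(v,\emptyset)=\infty$, the function $r'(v,c)=\min\{r(v,c),r(v,W_D)\}$ on $C\setminus D$ is SP on the same axis as $r$, and it can be computed in $\Oh(nm)$ time.
If $|W_D|<k$, we choose the other $k-|W_D|$ members by applying Theorem~\ref{thm:main} to $r'$.
\end{proof}

We turn to Thiele rules.
Fix a sequence $1=\omega_1\ge\omega_2\ge\dots\ge0$ and let $f(x)=\omega_1+\dots+\omega_x$, with $f(0)=0$.
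In the $\omega$-Thiele problem, every voter $v$ approves a set $A_v$, and we seek a size-$k$ committee $W$ maximizing $\sum_v f(|A_v\cap W|)$.
The problem can be solved in $\Ohstar(2^d)$ time, and for non-constant $\omega$ the Exponential Time Hypothesis excludes $\Ohstar(2^{o(d)})$~\cite{SVX22}.
To determine the base, we use a theorem of Cygan et al.~\cite{Cygan16}.
It states that, under SETH, for every $\eps>0$ there is a $q$ such that Hitting Set with $m$ elements and sets of size at most $q$ has no $\Oh((2-\eps)^m)$-time algorithm.

\begin{theorem}\label{thm:thiele}
Assume SETH.
For every non-constant $\omega$ and every $\eps>0$, the $\omega$-Thiele problem has no $\Ohstar((2-\eps)^m)$-time algorithm.
Hence it has no $\Ohstar((2-\eps)^d)$-time algorithm given a candidate-deletion set of size $d$.
\end{theorem}
\begin{proof}
Let $\delta_j=\sum_{i=0}^j(-1)^{j-i}\binom ji f(i)$, so that $f(x)=\sum_j\delta_j\binom xj$ for all integers $x\ge0$.
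If only finitely many $\delta_j$ were nonzero, then $\omega_x=f(x)-f(x-1)$ would be a bounded polynomial in $x$, and so constant.
Thus for every $q$ we can fix $j\ge q$ with $\delta_j\ne0$.
For a set $T$ of size $j$ and any set $W$,
\begin{equation}\label{eq:diff}
 \sum_{A\subseteq T}(-1)^{j-|A|}f(|A\cap W|)=\begin{cases}\delta_j&\text{if }T\subseteq W,\\0&\text{otherwise.}\end{cases}
\end{equation}
In the second case, fix $t\in T\setminus W$; the terms for two sets that differ only in $t$ cancel.

{\bf Reduction.}
Take a Hitting Set instance with a universe $C$ of size $m$, sets of size at most $q$, and budget $h$.
Taking complements, it asks for a set $W$ of size $k=m-h$ that contains no input set.
If $k<j$, we use brute force.
Otherwise let $\calH$ consist of all $j$-subsets of $C$ that contain an input set.
A size-$k$ set contains an input set if and only if it contains a member of $\calH$.
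For every $A\subseteq C$ with $|A|\le j$ let
\[
 \mu_A=-\operatorname{sign}(\delta_j)\cdot(-1)^{j-|A|}\cdot|\{T\in\calH:A\subseteq T\}| ,
\]
and create $m^j+\mu_A\ge0$ voters who approve exactly $A$.

{\bf Correctness.}
By symmetry, $K=\sum_{|A|\le j}f(|A\cap W|)$ is the same for all $W$ of size $k$.
By~\eqref{eq:diff}, the score of $W$ is
\[
 m^jK-|\delta_j|\cdot|\{T\in\calH:T\subseteq W\}| .
\]
So an optimal committee contains no input set whenever such a committee exists.

{\bf Lower bound.}
The election has $m$ candidates and $\Oh(m^{2j})$ voters.
An $\Ohstar((2-\eps)^m)$-time algorithm would therefore solve Hitting Set in $\Oh((2-\eps/2)^m)$ time for every fixed $q$, contradicting SETH.
For the second statement, let $D$ consist of all candidates but one.
\end{proof}

In the $\omega$-OWA rule, voters have utilities $u(v,c)\ge0$.
A voter whose utilities for the committee members are $u_1\ge\dots\ge u_k$ receives $\sum_t\omega_tu_t$, and the sum over all voters is maximized.
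Here SP means that the sets $\{c:u(v,c)\ge x\}$ are intervals of a common axis.
We use the following result of~\cite{SVX22}, which extends the linear program of Peters~\cite{Peters18}.
Given intervals $A_i$ of an axis, each with its own non-increasing non-negative sequence $\omega^i$, a set $W$ of prescribed size maximizing $\sum_i\sum_{t\le|A_i\cap W|}\omega^i_t$ can be found in polynomial time.

\begin{observation}\label{obs:owa}
For rational inputs, an optimal $\omega$-OWA committee can be found in $\Ohstar(2^d)$ time, given a candidate-deletion set of size $d$.
\end{observation}
\begin{proof}
As in~\cite{Peters18}, we split each voter into thresholds.
Let $x_1<x_2<\cdots$ be the positive utilities of $v$, let $x_0=0$, and let $A_{v,i}=\{c:u(v,c)\ge x_i\}$.
Then $v$ receives $\sum_i(x_i-x_{i-1})f(|A_{v,i}\cap W|)$.
Guess $W_D=W\cap D$.
Each $A_{v,i}\setminus D$ is an interval, and electing a $t$-th member from it gains $(x_i-x_{i-1})\,\omega_{t+|A_{v,i}\cap W_D|}$.
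These gains are non-negative and non-increasing in $t$, so the quoted result completes the committee optimally.
\end{proof}

\section{Conclusions}

The time complexity of CC on single-peaked profiles given as a matrix is $\Theta(nm)$, whether or not an axis is known.
Finding an axis by comparisons takes $\Theta(nm+m\log m)$ time, so with few voters an optimal committee is strictly cheaper to find than an axis.
Theorem~\ref{thm:main} treats single-peakedness as a promise.
By Theorem~\ref{thm:axis}, the promise can be checked within the same bound whenever $n=\Omega(\log m)$ or the votes are ranked lists.

We have not tried to optimize the threshold $n^{10}$.
Above it, our dynamic program yields the optimal values for all committee sizes at once in $\Oh(nm)$ time.
Can this be done for all $n$ and $m$?
It would also be interesting to know whether linear time is possible for profiles that are single-crossing or single-peaked on a circle.

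\end{document}
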